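# Critical percolation in the ground state of the random-field Ising model on the UIPT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We put Ising spins on the faces of the uniform infinite planar triangulation, subject them to independent random fields, and study the clusters of the ground state. For a class of field laws that includes Gaussians of standard deviation at least $1.11$, and for fields equal to $\pm1$, we locate the percolation threshold exactly. In the second case the critical density of positive fields is $1-1/(1+2\sqrt3-\sqrt5)$. At the threshold, the hull of the domain wall through the origin has volume exponent $1/8$ and perimeter exponent $1/6$, as in Bernoulli percolation.

## 1 Introduction

Bernoulli percolation on the Uniform Infinite Planar Triangulation (UIPT) is now known in great detail. Angel [Ang03] found the threshold for site percolation, and Gorny, Maurel-Segala and Singh [GMS18] showed that the hull of a critical cluster has volume and perimeter tails of order $n^{-1/8}$ and $n^{-1/6}$. These exponents should be universal. Their proofs, however, reveal the colours and the map together, which is impossible once the colours interact. We recover both exponents, and compute the threshold, in a model where the colours solve a global optimization problem.

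**The UIPT.** Our triangulations may have loops and multiple edges. The UIPT is the local limit of large uniform triangulations of the sphere [AS03, Ste18]. We look at it from a uniformly chosen vertex, called the origin. This version differs from the edge-rooted one by a degree bias.

**The model.** Given the triangulation, attach to its faces independent fields $h_f$ of law $\nu$. A ground state is a configuration $\sigma\in\{-1,1\}^{\text{faces}}$ that minimizes
$$\mathcal E(\sigma)=-\sum_{f\sim f'}\sigma_f\sigma_{f'}-\sum_f h_f\sigma_f ,\tag{1}$$
where the first sum has one term per edge. The law of the map is not reweighted. We always assume one of the following.

**(A)** The law $\nu$ has no atom, charges both $(-\infty,-3)$ and $(3,\infty)$, and satisfies $\sup_x\nu([x,x+2])<(3-\sqrt3)/2$.

**(B)** $\nu=p\,\delta_1+(1-p)\,\delta_{-1}$ with $0<p<1$.

Every Gaussian law with standard deviation at least $1.11$ satisfies (A).

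A face is *plus* if its spin is $+1$ in the least ground state, and *minus* if its spin is $-1$ in the greatest one. Proposition 4 shows that this makes sense on the UIPT. Under (B) some faces are neither. Plus and minus *clusters* are connected through edges.

An edge is a *wall* unless its two sides are both plus or both minus. Let $\mathcal C$ be the component of the origin in the graph of walls. If $\mathcal C$ is finite, its hull $\mathcal H$ is obtained by filling in its finite faces. We write $|\mathcal H|$ for the number of vertices of $\mathcal H$, and $|\partial\mathcal H|$ for the degree of the infinite face of $\mathcal C$. Both are infinite if $\mathcal C$ is.

**A recursion on a tree.** Let $\operatorname{clip}(u)=\max(-1,\min(u,1))$ and $s_c=(3+\sqrt3)/6$. For $s\le s_c$, define the law of $U_s$ by
$$U_s\overset{\text{law}}{=}\begin{cases}\text{a uniform sign}&\text{with probability }1-s,\\ \operatorname{clip}(h+U_s'+U_s'')&\text{with probability }s.\end{cases}\tag{2}$$
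Here $h$ has law $\nu$, and $U_s',U_s''$ are copies of $U_s$, all independent. Under (B) we require $U_s\in\{-1,1\}$. This is the Bethe lattice recursion for (1) [Bru84], run on a Galton–Watson tree with frozen leaves. Lemma 5 shows that it has a unique solution. Set
$$\kappa_+=\frac{d}{ds}\Big(s\,\mathbf P(U_s=-1)\Big)\Big|_{s=s_c},\qquad \kappa_-=\frac{d}{ds}\Big(s\,\mathbf P(U_s=1)\Big)\Big|_{s=s_c}.\tag{3}$$

**Theorem 1.** *Almost surely, all plus clusters are finite if $\kappa_+>0$, and there is an infinite plus cluster if $\kappa_+<0$. The same holds for minus clusters with $\kappa_-$. The walls have an infinite component if both numbers are positive, and have none if one of them is negative. If $\kappa_+\kappa_-\neq0$, then $\mathbf P(n\le|\partial\mathcal H|<\infty)$ decays exponentially.*

We write $f\asymp g$ when $f/g$ stays between two positive constants.

**Theorem 2.** *If $\kappa_+=0$, then $\mathcal C$ is almost surely finite, and*
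$$\mathbf P(|\mathcal H|>n)\asymp n^{-1/8},\qquad \mathbf P(|\partial\mathcal H|>n)\asymp n^{-1/6}.$$

**Corollary 3.** *Under (B), the percolation threshold of the plus faces is*
$$p_c=1-\frac1{1+2\sqrt3-\sqrt5}=0.5511\ldots$$
*For Gaussian fields of fixed standard deviation at least $1.11$, the threshold is the unique value of the mean at which $\kappa_+$ changes sign. In both cases Theorem 2 applies at the threshold.*

As a check, take fields $\pm h$ with $h>3$, so that the spins are independent. The equation $\kappa_+=0$ then gives the density $(5-\sqrt3)/4$. This is the threshold found by Angel and Curien [AC15] for face percolation in the half-plane.

The independent case has been taken much further, notably in [CK15, BCM19, Mén23, HS23]. Albenque and Ménard [AM22] computed cluster exponents for Ising spins when the map is weighted by the partition function. That weighting restores a spatial Markov property which the present model lacks. On $\mathbb Z^2$, the random-field ground state is unique [AW90] and has exponentially decaying correlations [DX21, AHP20]. Simulations find there a percolation transition with the features of Bernoulli percolation [SA01, KI07, SW11]. Theorems 1 and 2 prove a counterpart of this prediction on the UIPT.

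Two points are left open. We do not treat weak disorder: the numerical bound in (A) serves only to make (2) a contraction, and we expect it to be unnecessary. Also, Theorem 2 concerns the walls. We do not prove the analogous tails for the plus cluster of the origin, nor its finiteness at the threshold.

The proof views a ground state as a maximum flow. We contract the clusters in the manner of the gasket decomposition of Borot, Bouttier and Guitter [BBG12], and encode what remains by trees. The encoding adapts the blossoming and slice bijections for bipartite maps [BMS02, AP15, AB25, AMT25, BEL26]. The Poisson bracket used to analyse it comes from the theory of matrix models [WZ00]. The remaining analysis rests on the positivity of the coefficients.

**Organization of the paper.** Section 2 defines the infinite-volume model and studies (2). Section 3 contains the combinatorics. Section 4 deduces identities for interfaces and finds where they converge. The theorems are proved in Section 5, and three auxiliary lemmas are in the appendix.

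## 2 Ground states and the tree recursion

### a) Boundary conditions

In a finite set of faces with prescribed spins outside, the ground states form a lattice. Its least and greatest elements increase with the boundary condition.

**Proposition 4.** *Almost surely, the values at a given face of the least and greatest ground states do not depend on the boundary condition, once the domain is large enough.*

In particular, if finite maps converge locally to the UIPT, so do their plus and minus faces.

*Proof.* We use the argument of Aizenman and Wehr [AW90]. By symmetry it suffices to treat the least ground state. Fix the triangulation and a finite domain, and let $\mathcal E^\pm$ be the minimal energy with boundary spins $\pm1$. As a function of one field,
$$\mathcal E^\pm=\text{const}-|H_f^\pm+h_f|,\qquad -3\le H_f^-\le H^+_f\le3 .$$
The least ground state has $\sigma_f=1$ exactly when $H_f^\pm+h_f>0$. The variables $H_f^\pm$ converge monotonically as the domain grows.

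Let $J=(3,\infty)$ under (A) and $J=\{1\}$ under (B), and put $\xi=\mathbf 1_J/\nu(J)-\mathbf 1_{-J}/\nu(-J)$. Averaging over the fields,
$$\mathbf E[(\mathcal E^--\mathcal E^+)\xi(h_f)]=2m_f,$$
where $m_f=\mathbf E[H_f^+-H_f^-]$ under (A), and $m_f=\mathbf E[\operatorname{clip}H_f^+-\operatorname{clip}H_f^-]$ under (B).

Let $\Lambda$ be a subset of the domain with $|\partial\Lambda|$ boundary edges. Deleting these edges shows that $\mathcal E^--\mathcal E^+$ is within $2|\partial\Lambda|$ of a variable independent of the fields in $\Lambda$. Bessel's inequality gives $\sum_{f\in\Lambda}m_f^2\le C|\partial\Lambda|^2$. This bound persists in infinite volume.

Let $\mathcal U=\{f:m_f\ge\varepsilon\}$, and let $B_n(f)$ be the set of faces with a vertex within distance $n$ of a vertex of $f$. Root the UIPT at a face $f_0$. With probability close to $1$, a cycle of length $O(n)$ separates $B_{2n+1}(f_0)$ from infinity ([Kri04]; see [Bud17] for triangulations with loops). Hence $|\mathcal U\cap B_{2n+1}(f_0)|\le n^3$ with probability tending to $1$.

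Let each $f\in\mathcal U$ with $|\mathcal U\cap B_{2n+1}(f)|\le n^3$ send mass $1$ to every face of $B_n(f)$. No face receives more than $n^3$, while $|B_n(f_0)|/n^3\to\infty$ in probability [Ang03]. The mass transport principle [AL07] gives $\mathbf P(f_0\in\mathcal U)=0$. Thus $m_f=0$ for all $f$. This settles case (A), since $\nu$ has no atom.

Under (B) the $H_f^\pm$ are integers, so the two limiting states agree on faces of field $1$. Let $K$ be a component of the faces of field $-1$.

- If $K$ is finite, both states are least ground states in $K$ for the same boundary condition, so they agree.
- If $K$ contains a cycle, both states equal $-1$ on $K$. Indeed, a face of field $-1$ has spin $1$ only if all its neighbours do. So one such spin would force all of $K$ to have spin $1$. Flipping the cycle would then not raise the energy, contradicting minimality.

Finally, $K$ cannot be an infinite tree. Otherwise, changing finitely many fields would produce, with positive probability, an infinite component whose faces lying on cycles form a finite non-empty set. Mass transport forbids this. ∎

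### b) The recursion

We need (2) with unequal weights for the two kinds of leaves. Given $(X,W)$, put $\widetilde W=X-X^2-W$ and look for a measure $\mu$ on $[-1,1]$ of total mass $X$ such that
$$\mu=W\delta_{-1}+\widetilde W\delta_1+\operatorname{clip}_*(\nu*\mu*\mu).\tag{4}$$
When $X=s$ and $W=\widetilde W$, this is the equation for $s$ times the law of $U_s$. Write $a=\mu(\{-1\})$ and $b=\mu(\{1\})$.

**Lemma 5.** *On the arc $\{0\le X\le s_c,\ W=\widetilde W\}$, equation (4) has a unique positive solution. It extends analytically in $(X,W)$ to a neighbourhood of the arc, and $\partial_Wa>0>\partial_Wb$ on the arc. Moreover, $\kappa_+\le0$ implies $\kappa_->0$.*

*Proof.* Under (B) we have $b=X-a$, and (4) reads $a=W+a^2+2(1-p)a(X-a)$. For $X>0$ on the arc, the right side minus the left side is positive at $a=0$ and negative at $a=X$. So there is one root in between, and it is simple; the root $a=0$ at $X=0$ is simple too. All the claims follow, since $\kappa_++\kappa_-=1$.

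Under (A), put $\varrho=2s_c\sup_x\nu([x,x+2])<1$. On positive measures of mass $X$, the right side of (4) contracts the uniform distance between distribution functions by the factor $\varrho$. This gives existence and uniqueness.

The linearization $L\eta=2\operatorname{clip}_*(\nu*\mu*\eta)$ contracts in the same way on signed measures of mass zero, so $1-L$ is injective there. In total variation, $L$ differs by an operator of finite rank from the operator $L_0\eta=\mathbf 1_{(-1,1)}L\eta$, which has norm at most $\varrho$. Hence $1-L$ is invertible, and the implicit function theorem applies. The distribution function $F$ of $\partial_W\mu$ solves $F=1+2\nu*\mu*F$ on $[-1,1)$, so $F\ge1$ there. This gives the signs.

Finally, the derivative of $\mu$ along the arc at $s_c$ has mass $1$ and equals $\sum_{i\ge0}L_0^i(\kappa_+\delta_{-1}+\kappa_-\delta_1)$. So $\kappa_+$ or $\kappa_-$ is positive. ∎

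*Proof of Corollary 3, given Theorem 1.* Put $r_c=1/(2\sqrt3)$. At the end of the arc, $X=\frac12+r_c$ and $W=r_c^2$. Under (B), $\kappa_+$ has the sign of $2(1-p)a-r_c$. This is positive at $p=1/2$ and negative for $p$ near $1$. It vanishes only if
$$a^2-(1+r_c)a+2r_c^2+r_c/2=0 .$$
The only root below $s_c$ is $a=(1+r_c-\sqrt5\,r_c)/2$, which gives $p_c$.

For Gaussian fields, $\kappa_+$ is analytic in the mean. The proof of Lemma 5 bounds the derivatives of $\mu$ uniformly in the mean, so (4) shows that $\kappa_+\to\frac12\pm s_c$ as the mean tends to $\mp\infty$. Percolation is monotone in the mean, so Theorem 1 allows exactly one change of sign. ∎

## 3 From flows to blossoming trees

### a) Definitions

Fix finitely many *types*. Type $i$ has a colour (black or white), a degree $d_i\ge1$, a capacity $c_i\in\mathbb R$ and a formal weight $g_i$.

A *network* is a planar map, properly coloured in black and white, whose vertices carry types of the right colour and degree. A *rooted* network has one exceptional vertex, the root, which has no type and has a marked half-edge. The weight of a network is $t^{\#\text{faces}}\prod g_i$, where $t>0$.

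A set of vertices is *closed* if it contains all the neighbours of its black vertices. Its *value* is the sum of its black capacities minus the sum of its white capacities. A *flow* on a set of vertices is a non-negative function on the edges inside that set whose sum at each vertex, other than the root, equals the capacity.

The next lemma is a form of the Dulmage–Mendelsohn decomposition [DM58].

**Lemma 6.** *A network has a unique partition $(V_-,V_0,V_+)$, with the root (if any) in $V_0$, such that:*

1. *$V_-$ and $V_-\cup V_0$ are closed;*
2. *closed sets strictly inside $V_-$ have smaller value than $V_-$, and closed sets strictly containing $V_-\cup V_0$ have smaller value than $V_-\cup V_0$;*
3. *$V_0$ carries a flow.*

*The total flow at the root is determined, and we call it the rank. If there is no root, $V_-$ and $V_-\cup V_0$ are the least and greatest closed sets of maximal value.*

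*Proof.* Suppose such a partition is given, and give the root a capacity equal to its total flow. Let $U$ be closed. The flow shows that $U\cap V_0$ has non-positive value and that $V_0$ has value zero. By 2, the value of $U\cap V_-$ is largest only when $U\supset V_-$, and that of $U\cap V_+$ only when $U\cap V_+=\varnothing$. So $V_-$ is the least optimal closed set avoiding the root, and $V_-\cup V_0$ is the greatest optimal closed set containing it. This determines the partition and the rank.

For existence, choose the capacity of the root so that the best values with and without the root are equal. The optimal closed sets form a lattice. Let $V_-$ be its least element and $V_-\cup V_0$ its greatest. Then 1 and 2 hold. The set $V_0$ has value zero and its relatively closed subsets have non-positive value. By Gale's theorem [Gal57], this is exactly the condition for $V_0$ to carry a flow. ∎

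### b) The gasket

Call *islands* the connected components of $V_+$ and of $V_-$, seen as induced submaps. Edges leave an island of $V_+$ from black vertices, and leave an island of $V_-$ from white vertices. Condition 2 can be checked on each island separately, and involves nothing outside that island.

A *black piece* of degree $k$ is a typed bipartite planar map with $k$ dangling half-edges, one of them marked, which lie in one external face and are attached to black vertices. We require a partition satisfying 1–3 in which all vertices of the external face are in $V_+$. *White pieces* are defined in the same way with white vertices and $V_-$. Let $Q_k^+$ and $Q_k^-$ be the generating functions of black and white pieces, the external face being unweighted.

A *gasket* is a rooted network that carries a flow on its whole vertex set, and in which we allow additional vertices of any degree $k$ and capacity zero. These have weight $Q_k^+$ if black and $Q_k^-$ if white.

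**Lemma 7.** *Substituting pieces for the additional vertices of gaskets produces every rooted network exactly once. The rank of the network is the flow at the root of its gasket.*

*Proof.* Put the ordinary vertices of the gasket in $V_0$, and keep the partitions of the pieces. Pieces of the same colour are never adjacent, and edges incident to a piece carry no flow. So 1–3 hold, and this is the partition of Lemma 6.

Conversely, fill each island of a rooted network with the contents of its faces that do not contain the root. The filled islands are nested or disjoint. The maximal ones are pieces, and contracting them leaves a gasket. The two operations are inverse to each other, because the external boundary of a piece lies in a single island. ∎

### c) Opening a gasket

In this subsection the faces of a gasket have a separate weight $\tau$, and the $Q_k^\pm$ are held fixed. Orient each edge from black to white, and orient its dual from the right face to the left face.

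Take a gasket with a marked face $f_0$. By Lemma A.1, it has a unique flow for which every face can be reached from $f_0$ along duals of edges without flow. Let $d(f)$ be the least number of steps needed to reach $f$, and let $\nabla(e)$ be the increment of $d$ along the dual of $e$. Edges without flow have $\nabla\le1$. Call them *tight* if $\nabla=1$.

The duals of the tight edges form a connected map $\Gamma$ without directed cycles. Apply the mirror image of Lemma A.1 to $\Gamma$, for flows that bring one unit from $f_0$ to each other face of the gasket. As reference, take the face of $\Gamma$ containing the root. For the resulting flow, the faces of $\Gamma$ are connected across edges without flow, so the support has no cycle. The support is therefore a spanning tree directed away from $f_0$.

Cut each edge dual to this tree into two *stems*. What remains is a spanning tree of the gasket. The condition of Lemma A.1 says precisely that its tight edges go from black to white when followed away from the root.

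Define the *charge* of a subtree as its number of stems at white vertices minus its number of stems at black vertices. The sum of $\nabla$ around any vertex is zero. So on a tree edge, $\nabla$ is the charge of the subtree below if the parent is white, and minus that charge if the parent is black. We have obtained a plane tree with stems and a flow, of total charge zero, such that:

> a subtree hanging by an edge without flow has charge at most $0$ below a white vertex, and at least $-1$ below a black vertex.

Conversely, take such a tree. Its stems form a cyclic sequence of steps $\pm1$ with sum zero. Match each up-step with the next down-step at the same level. This is the only planar matching whose dual is a tree directed away from one face $f_0$. The charge conditions give $\nabla\le1$ on edges without flow, so depth in the dual tree equals $d$. Both uniqueness conditions used above are then satisfied. The construction is therefore a bijection.

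Give weight $z$ to stems at white vertices and $\tau/z$ to stems at black vertices. Let $x_\phi$ (resp. $y_\phi$) count what can hang from a half-edge with flow $\phi$ at a white (resp. black) vertex. Write $x=x_0$, $y=y_0$, and
$$A_\phi=\sum_{i\text{ black}}g_i\sum_{\phi+\phi_2+\dots+\phi_{d_i}=c_i}y_{\phi_2}\cdots y_{\phi_{d_i}} .$$
Define $B_\phi$ in the same way from the white types and the $x_\phi$. With brackets selecting powers of $z$,
$$\begin{gathered}x_\phi=A_\phi,\qquad y_\phi=B_\phi\qquad(\phi>0),\\ x=z+\Big[A_0+\sum_kQ_k^+y^{k-1}\Big]_{\le0},\qquad y=\frac\tau z+\Big[B_0+\sum_kQ_k^-x^{k-1}\Big]_{\ge-1}.\end{gathered}\tag{5}$$
These are formal series in the $g_i$ whose coefficients are Laurent polynomials in $z$.

Put $X=\sum_\phi x_\phi$ and $Y=\sum_\phi y_\phi$. Gaskets with an unweighted marked face and a root of degree $k$ are counted by $[z^0]X^k$ for a white root, and by $[z^0]Y^k$ for a black root. Those of rank zero are counted respectively by
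$$G_k^-=[z^0]x^k,\qquad G_k^+=[z^0]y^k .$$

### d) Identifying the curve

The weights $Q_k^\pm$ are still unknown. We determine them from the fact that the total number of networks does not depend on the capacities. For a parameter $\theta$, set
$$\{F,G\}_\theta=z(\partial_zF\,\partial_\theta G-\partial_\theta F\,\partial_zG),\qquad \Xi=x-A_0,\qquad\Upsilon=y-B_0 .$$

**Lemma 8.** *If the first line of (5) holds and the $g_i$ do not depend on $\theta$, then*
$$\{X,Y\}_\theta=\{\Xi,y\}_\theta=\{x,\Upsilon\}_\theta.\tag{6}$$

*Proof.* The derivative $\partial A_\phi/\partial y_\chi$ is a function $H(\phi+\chi)$ of $\phi+\chi$ only. By antisymmetry, for every $\alpha\ge0$,
$$\sum_\psi\{A_{\psi+\alpha},y_\psi\}=\sum_{\psi,\chi}H(\psi+\chi+\alpha)\{y_\chi,y_\psi\}=0 .$$
So in $\sum_{\phi,\psi}\{x_\phi,y_\psi\}$ the terms with $\phi>\psi$ cancel, and those with $\phi=\psi$ add up to $\{\Xi,y\}$. The same computation with $B$ cancels the terms with $\phi<\psi$ and gives the second equality. ∎

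Let $(X^\circ,Y^\circ)$ be the pair $(X,Y)$ obtained when all capacities are zero. In that case there are no pieces and no positive flows. Let $N_k$ count networks of rank zero with a black root of degree $k$, and put $N_0=t$.

**Proposition 9.** *Take $\tau=t$. There is a formal change of variable $\zeta=z+O(g)$ such that $(X,Y)=(X^\circ(\zeta),Y^\circ(\zeta))$. Moreover,*
$$y\,\Xi=\sum_{k\ge1}Q_k^+y^{k}+\sum_{k\ge0}N_ky^{-k}.\tag{7}$$

*Proof.* Let $\xi=\Xi-\sum Q_k^+y^{k-1}$ and $\upsilon=\Upsilon-\sum Q_k^-x^{k-1}$. By (5), $\xi$ has only positive powers of $z$, and $\upsilon=\tau/z+O(z^{-2})$. So $\{\xi,y\}_\tau$ has no negative power, while $\{x,\upsilon\}_\tau=1+O(1/z)$. By (6),
$$\{X,Y\}_\tau=\{\xi,y\}_\tau=1 .$$

Write $\oint F\,dG=[z^0](F\,z\partial_zG)$. Then $\partial_\tau\oint F\,dG=[z^0]\{G,F\}_\tau$. At $\tau=0$ no negative power of $z$ occurs, so these integrals vanish. Marking a face of a gasket amounts to applying $\partial_\tau$. By Lemma 7, all networks with a white or black root of degree $k$ are therefore counted respectively by
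$$\oint X^kY\,dX\qquad\text{and}\qquad\frac1{k+1}\oint Y^{k+1}dX ,$$
and $N_k=-\oint\xi\,y^k\,dy$. For $k=0$ all three expressions equal $t$. Since $\xi$ expands in negative powers of $y$, the last formula is (7).

The first two quantities do not depend on the capacities. Since $X=z+O(g)$, we can write $Y=t/X+O(g)$ as a series in $X$, and likewise $Y^\circ$ as a series in $X^\circ$. Suppose the two series differ, and let the Laurent polynomial $D(X)$ be a coefficient of lowest order in their difference. The first family of identities gives $\oint X^kD\,dX=0$ for $k\ge0$. The second gives $\oint X^{-k}D\,dX=0$ for $k\ge1$. So $D=0$, a contradiction. ∎

## 4 Generating functions of interfaces

### a) Back to spins

Turn a triangulation into a network as follows. Put a black vertex of degree $2$, capacity $1$ and weight $1$ on each edge. Put a white vertex of capacity $(3+h_f)/2$ in each triangle. The faces of the network are the vertices of the triangulation.

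The best closed set whose white part is a given set $M$ of triangles has value $-\frac12(|\partial M|+\sum_Mh_f)$. Up to a constant this is $-\mathcal E/4$, for the configuration equal to $-1$ exactly on $M$. So the plus and minus faces are the triangles of $V_+$ and $V_-$, and the islands are the clusters.

View a plus cluster as a submap of the dual. The edges leaving it into one of its faces form an *interface*, and the contents of that face form a *hole*. By Lemma 6, an interface of length $k$ separates an arbitrary black piece from an arbitrary hole of rank zero. These are counted by $Q_k^+$ and $N_k$.

Suppose first that $\nu$ has finite support, and give weight $g\,\nu(\{h\})$ to triangles of field $h$. In each identity below, extracting the part that is linear in $n$ distinct types gives an identity for any $n$ fields. Integrating it against $\nu^{\otimes n}$ extends the identity to every $\nu$.

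The weight $g$ can be absorbed by rescaling $z$ and $t$, so we set $g=1$. Small $g$ then corresponds to small $t$ with $|z|/\sqrt t$ close to $1$.

For zero capacities, (5) reads $X^\circ=z+[Y^\circ]_{\le0}$ and $Y^\circ=t/z+[(X^\circ)^2]_{\ge-1}$. To solve it, put
$$t=\frac{\lambda(1-\lambda^2)}8,\qquad S=\frac{1-\lambda}2,\qquad r^2=\frac{1-\lambda^2}8 .$$
With $v=r^2/\zeta$ and $W=Y-X^2$, Proposition 9 gives
$$X=S+v+\frac{r^2}v,\qquad W=v(\lambda-v),\qquad \widetilde W=\frac{r^2}v\Big(\lambda-\frac{r^2}v\Big).\tag{8}$$
As $\lambda$ decreases from $1$ to $\lambda_c=1/\sqrt3$, the weight $t$ increases from $0$ to its critical value $t_c=1/(12\sqrt3)$. Meanwhile the point $v=r$ runs along the arc of Lemma 5.

Put $\mu=\sum_\phi x_\phi\,\delta_{1-2\phi}$. For $\phi>0$ we have $x_\phi=y_{1-\phi}$. For $\psi>0$, the series $y_\psi$ is the mass of $\nu*\mu*\mu$ at $2\psi-1$. Finally $y=W+X^2-\sum_{\psi>0}y_\psi$. Hence $\mu$ solves (4), and
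$$y=a,\qquad x=b,\qquad\Xi=b-(\nu*\mu*\mu)(\{1\}).$$
We now regard $a$, $b$ and $\Xi$ as functions of $(t,v)$. Reversing all signs exchanges $a$ with $b$, $v$ with $r^2/v$, and $Q^+$ with $Q^-$.

### b) A frozen face

Allow white vertices of degree $j$ with weight $\epsilon$. With capacity $j+1$ they act as faces frozen to plus, and with capacity $-1$ as faces frozen to minus.

For a generating function $F$, let $F^{[j]}=j\,\partial_\epsilon F|_{\epsilon=0}$. It counts objects containing one frozen face with a marked corner. Let $F'=\partial_tF$. Define $X_{j,m}$ by $X^j=\sum_mX_{j,m}(v/r)^m$, and set
$$\Phi_j=\sum_{m\ge1}X_{j,m}(v/r)^m\quad\text{(plus face)},\qquad\Phi_j=-\sum_{m\ge1}X_{j,m}(r/v)^m\quad\text{(minus face)}.$$

**Lemma 10.** *As formal series,*
$$\sum_{k\ge1}(Q_k^+)'a^k+\sum_{k\ge0}N_k'a^{-k}=a\,\partial_a\log v,\tag{9}$$
$$\sum_{k\ge1}Q_k^{+[j]}a^k+\sum_{k\ge1}N_k^{[j]}a^{-k}=a\,\partial_a\Phi_j .\tag{10}$$
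*For a plus face we also have, up to a term independent of $z$,*
$$\Phi_j=\sum_{k\ge1}\frac{Q_k^{+[j]}}k\,[y^k]_{<0}-\sum_{k\ge1}\frac{Q_k^{-[j]}}k\,[x^k]_{>0}.\tag{11}$$

*Proof.* First take zero capacities. By (5), $\{X,Y\}_\epsilon=\{X-Y,Y\}_\epsilon$ has no negative power of $z$, and $\{X,Y-X^2-\epsilon X^{j-1}\}_\epsilon$ has only negative powers. Their difference is $z\partial_zX^j/j$, which determines both.

Put $\widehat Y=Y-\epsilon X^{j-1}$ for a plus face and $\widehat Y=Y$ for a minus face. At $\epsilon=0$ we obtain
$$j\{X,\widehat Y\}_\epsilon=-z\partial_z\Phi_j,\qquad\{X,Y\}_t=-z\partial_z\log v .$$
Both identities are invariant under changes of the variable $z$. By Proposition 9 they hold for the true capacities.

A minus face contributes to no $B_\phi$. A plus face contributes only to $B_\phi$ with $\phi\ge2$, for a total of $\epsilon X^{j-1}$, and these terms enter no $A_\phi$. So Lemma 8 applies with $\theta=\epsilon$ and with $\widehat Y$ in place of $Y$.

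The $\theta$-derivative of $\Xi$ at fixed $y$ is $-\{\Xi,y\}_\theta/(z\partial_zy)$. Differentiating (7) therefore gives (9) and (10).

For (11), use $\xi$ and $\upsilon$ from the proof of Proposition 9. The negative powers of $j\{\Xi,y\}_\epsilon$ are those of $-z\partial_z\sum_kQ_k^{+[j]}y^k/k$. The positive powers of $j\{x,\Upsilon\}_\epsilon$ are those of $z\partial_z\sum_kQ_k^{-[j]}x^k/k$. By (6), both brackets equal $-z\partial_z\Phi_j$. ∎

### c) Convergence

At $v=r$ and $t<t_c$, (8) gives $\partial_vX=0$ and $\partial_vW=\lambda-2r>0$. By Lemma 5,
$$\partial_va>0>\partial_vb\qquad\text{at }v=r .$$
For small $t$, the series (7), (9) and (10) converge, because they are expansions of analytic functions. Their coefficients are non-negative. By Lemma B.1, they converge along the whole path $v=r$, $0<t<t_c$. For each such $t$, they also converge on any interval of values of $v$ that contains $r$, lies in the domain of Lemma 5, and has $\partial_va>0$.

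Put $\delta=\lambda-\lambda_c\asymp\sqrt{t_c-t}$ and $w=v/r-1$. Let $a_*,b_*$ be the values of $a,b$ at $\delta=w=0$. From (8),
$$X-s_c=rw^2+O(\delta+|w|^3),\qquad W-\widetilde W=rw(3\delta-2rw^2)+O(\delta^2+w^4).$$
By Lemma 5 there are $\beta_\pm>0$ such that
$$\begin{aligned}a&=a_*+\kappa_+(X-s_c)+\beta_+(W-\widetilde W)+O(\delta^2+w^4),\\ b&=b_*+\kappa_-(X-s_c)-\beta_-(W-\widetilde W)+O(\delta^2+w^4).\end{aligned}\tag{12}$$
At $t=t_c$, the local limit theorem gives
$$X_{j,m}\le C\,X_{j,0},\qquad X_{j,m}/X_{j,0}\to1\quad(j\to\infty).\tag{13}$$

**Lemma 11.** *Suppose $\kappa_+\ne0$, and freeze the face to the sign opposite to that of $\kappa_+$. There are $a_1<a_2$ and $C$ such that, at $t=t_c$ and for all $j,k$,*
$$Q_k^++(Q_k^+)'+\frac{Q_k^{+[j]}}{X_{j,0}}\le Ca_2^{-k},\qquad N_k'+\frac{N_k^{[j]}}{X_{j,0}}\le Ca_1^k .$$
*If $\kappa_+>0$, then $a_2>a_*$.*

*Proof.* Near $\delta=w=0$, the derivative $\partial_v^2a$ has the sign of $\kappa_+$. So $\partial_va>0$ for small $w\neq0$ of that sign, for all small $\delta\ge0$. Evaluate (7), (9) and (10) at two such values of $w$, and let $t\uparrow t_c$. Our choice of frozen sign makes $\Phi_j$ a series in a ratio smaller than $1$. By (13), the right side of (10) is then $O(X_{j,0})$. Fatou's lemma gives the bounds. ∎

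The next lemma relates $v$ to the variable $z$ of the gasket.

**Lemma 12.** *Let $t<t_c$, and let $v_1<r<v_2$ with $[v_1,v_2]$ in the domain of Lemma 5. Suppose $\partial_vb<0$ on $[v_1,r]$ and $\partial_va>0$ on $[r,v_2]$. Then there is a decreasing analytic function $z(v)$ on $[v_1,v_2]$ at which the series $x$ and $y$ converge, with $x=b$ and $y=a$.*

*Proof.* Lagrange inversion, applied to $y=t/z+\cdots$ and to $x=z+\cdots$, gives the formal identities
$$z=\frac ta\exp\Big(\sum_{k\ge1}\frac{G_k^+}k\,a^{-k}\Big)=b\,\exp\Big(-\sum_{k\ge1}\frac{G_k^-}k\,b^{-k}\Big).\tag{14}$$
We have $G_k^+\le N_k'$, and symmetrically for $G_k^-$. So both expressions converge near the path $v=r$, and they agree there by analytic continuation. Since all coefficients are non-negative, $y(z)=a$ wherever the first expression converges, and $x(z)=b$ wherever the second does.

On $[v_1,r]$ the second expression converges, and we use it to define $z(v)$. The function $z\mapsto a(v(z))$ then continues $y$ analytically along the positive axis. By Pringsheim's theorem, the series $y$ converges there and equals $a$. On $[r,v_2]$, exchange the roles of $x$ and $y$. ∎

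## 5 Proof of the main results

Let $D_j$ be a random map with one frozen face of degree $j$ having a marked corner, all other faces triangles, and a marked vertex. It is sampled with weight $t_c^{\#\text{vertices}-1}$, and the total weight is $X_{j,0}$. By Lemma C.1 and Proposition 4, $D_j$ seen from its marked vertex converges locally to the UIPT, together with its plus and minus faces.

### a) Proof of Theorem 1

Suppose $\kappa_+\neq0$, and freeze the face as in Lemma 11. Call an interface *enclosing* if its side without the frozen face contains the marked vertex, possibly on its boundary. The expected number of enclosing interfaces of length $k$ is at most
$$\frac1{kX_{j,0}}\Big(\big((Q_k^+)'+kQ_k^+/t_c\big)N_k^{[j]}+N_k'\,Q_k^{+[j]}\Big)\le C\,(a_1/a_2)^k .$$
Each possible enclosed side contributes at most its weight times a factor independent of $j$, and these bounds are summable. So the enclosed sides are tight as $j\to\infty$. In the UIPT, the same exponential bound holds for interfaces whose finite side contains the origin. In particular there are finitely many of them.

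***Case $\kappa_+>0$.*** The frozen face is minus, so each plus cluster touching the marked vertex lies inside an enclosing interface. By tightness, the plus clusters touching the origin are finite. By unimodularity, all plus clusters are finite.

***Case $\kappa_+<0$.*** The frozen face is plus. The marked vertex is either interior to the cluster of that face or lies in one of its holes. So every vertex of the UIPT is interior to a plus cluster or lies in a finite hole of one. Suppose all plus clusters were finite. Apply this property to the origin, then to a vertex on the outer boundary of the cluster found, and so on. This gives infinitely many interfaces around the origin, a contradiction. The same property shows that all components of walls are finite.

The statements about minus clusters follow by symmetry.

If a component of walls is finite, the faces bordering it from outside lie in a single cluster, and its boundary is an interface of that cluster. This gives the exponential bound on $|\partial\mathcal H|$. Finally, let $\kappa_+$ and $\kappa_-$ both be positive, so that all clusters are finite. If all components of walls were finite too, the two kinds would alternate infinitely often around the origin. This is again a contradiction. ∎

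### b) Proof of Theorem 2

Now $\kappa_+=0$, so $\kappa_->0$ by Lemma 5. Freeze the face to plus. Lemma 11 with signs reversed gives $b_2>b_*$ such that
$$Q_k^{-[j]}\le C\,X_{j,0}\,b_2^{-k}.\tag{15}$$

#### i) A centred random walk

Fix a small $\varepsilon>0$ and a large $A$. By (12), for small $\delta>0$, Lemma 12 applies on $-\varepsilon\le w\le A\delta$, and $b<b_2$ there. Both $a$ and $b$ have a local minimum inside this interval. The series $x$ and $y$ are convex in $\log z$, so these are their global minima. By (12) again,
$$a_*-\min_{z>0}y\asymp\delta^{3/2},\qquad b_*-\min_{z>0}x=O(\delta).\tag{16}$$

Let $t\uparrow t_c$. Since $G_k^-\le(\min x)^k$, we have $G_k^-\le b_*^k$ at $t_c$. So the second expression in (14) converges to its value at $t_c$ for each $w\in[-\varepsilon,0)$. By monotone convergence, the relations $x=b$ and $y=a$ persist at $t_c$ for $w\in(-\varepsilon,0)$.

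As $w\uparrow0$, $z$ decreases to a limit $z_0$, which is positive because $y\ge t_c/z$. We have $x(z_0)=b_*$ and $y(z_0)=a_*$. The series $y$ converges beyond $z_0$, so it is analytic at $z_0$.

By (12), $y-a_*\asymp|w|^3$ and $x-b_*\asymp w^2$ as $w\uparrow0$. By (5), $\partial_zx\le1$, so $w^2=O(z-z_0)$. Hence $\partial_zy(z_0)=0$. Since $y$ is strictly convex in $\log z$, we have $y-a_*\asymp(z-z_0)^2$, and thus
$$|w|\asymp(z-z_0)^{2/3}.\tag{17}$$

Let $(\Sigma_k)$ be the random walk whose steps have generating function $u\mapsto y(z_0u)/a_*$. It is centred and has exponential moments. The step $-1$ has positive probability. So does the step $0$, because $Q_1^->0$: three triangles with sufficiently negative fields form a white piece of degree $1$. The local limit theorem gives, uniformly in $k\ge1$ and in $z>z_0$ close to $z_0$,
$$G_k^+\asymp\frac{a_*^k}{\sqrt k},\qquad\frac{[y^k]_{<0}(z)}{G_k^+}=\sum_{m\ge1}\frac{\mathbf P(\Sigma_k=-m)}{\mathbf P(\Sigma_k=0)}\Big(\frac{z_0}z\Big)^m\asymp\sqrt k\wedge\frac1{z-z_0}.\tag{18}$$

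#### ii) The perimeter

In $D_j$, define the hull of the marked vertex by filling the faces of its component of walls that do not contain the frozen face. Unless this hull is a single vertex, it is a hole of a plus or minus cluster.

By planar duality, a hole is this hull exactly when no cluster inside the hole separates the marked vertex from its boundary. This means that the marked vertex is a face of the gasket of the hole. So the hull has perimeter $k\geq1$ and is surrounded by the sign $\pm$ with probability
$$\pi_j^\pm(k)=\frac{Q_k^{\pm[j]}\,G_k^\pm}{k\,X_{j,0}} .$$
Given $k$ and the sign, the law of the hull does not depend on $j$. By (15), $\pi_j^-(k)\le C(b_*/b_2)^k$.

We now evaluate (11). Both of its series converge near the path $v=r$, being dominated by (10) and its mirror image. So the identity holds there. It extends analytically to $w\in(-\varepsilon,0)$: the first series only improves as $z$ grows, and the second is $O(X_{j,0})$ by (15). By (18), the first series is finite at $t_c$ for $z>z_0$. We may therefore let $t\uparrow t_c$.

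Subtract the identity at a fixed negative value of $w$, where all three series are $O(X_{j,0})$. This gives
$$\sum_k\pi_j^+(k)\frac{[y^k]_{<0}(z)}{G_k^+}=\sum_{m\ge1}\frac{X_{j,m}}{X_{j,0}}(1+w)^m+O(1).\tag{19}$$
Take $z-z_0=n^{-1/2}$. By (13), (17) and (18),
$$\sum_k\pi_j^+(k)\sqrt{k\wedge n}\le Cn^{1/3}$$
uniformly in $j$. So the hulls are tight, $\mathcal C$ is almost surely finite, and $\mathbf P(|\partial\mathcal H|>n)\le Cn^{-1/6}$.

Letting $j\to\infty$ in (19) gives the matching bound $\mathbf E\sqrt{|\partial\mathcal H|\wedge n}\ge cn^{1/3}$ for large $n$. By the upper bound just proved, this expectation is at most
$$C(\eta n)^{1/3}+\sqrt n\;\mathbf P(|\partial\mathcal H|>\eta n).$$
A small fixed $\eta$ gives the lower bound on the tail of the perimeter.

#### iii) The volume

Take $t=t_ce^{-1/n}$, so that $\delta\asymp n^{-1/2}$. Given that the hull has perimeter $k$ and sign $\pm$, the mean of $e^{-(|\mathcal H|-1)/n}$ is $G_k^\pm(t)/G_k^\pm(t_c)$. We claim that
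$$1-Ckn^{-3/4}\le\frac{G_k^+(t)}{G_k^+(t_c)}\le C\exp(-ckn^{-3/4}).\tag{20}$$
Write $y_t$ and $y_c$ for the series $y$ at $t$ and at $t_c$.

***Upper bound in (20).*** Normalize $y_t$ at its minimum to get a step distribution. Its masses at $-1$ and $0$ are bounded below as $t\uparrow t_c$. So the sum of $k$ steps has no atom larger than $C/\sqrt k$. Thus $G_k^+(t)\le Ck^{-1/2}(\min y_t)^k$, and we conclude by (16) and (18).

***Lower bound in (20).*** The series $y_c-y_t$ has non-negative coefficients. Therefore
$$G_k^+(t_c)-G_k^+(t)\le k\,[z^0]\big((y_c-y_t)y_c^{k-1}\big)\le Ck\,\big(a_*-y_t(z_0)\big)\frac{a_*^{k}}{\sqrt k}.$$
By (16), $a_*-y_t(z_0)\le Cn^{-3/4}$.

For the minus sign, the same comparison and (16) give $G_k^-(t_c)-G_k^-(t)\le Ck\,b_*^k\,n^{-1/2}$. Combining this with (15) and (20),
$$\mathbf P(|\mathcal H|>n)\le C\,\mathbf E\big[1-e^{-(|\mathcal H|-1)/n}\big]\le C\,\mathbf E\big[1\wedge|\partial\mathcal H|\,n^{-3/4}\big]+Cn^{-1/2}\le Cn^{-1/8}.$$

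Conversely, let $k\ge A'n^{3/4}$ with $A'$ large. By the upper bound in (20), a hull of plus sign and perimeter $k$ has more than $n$ vertices with probability at least $1/2$. Such perimeters have total probability of order $n^{-1/8}$. ∎

## Appendix

### A. Extremal flows

The following is a case of the lattice structure of planar flows [KNK93].

**Lemma A.1.** *Consider a connected oriented planar map without directed cycles, and one of its faces $f_0$. Suppose some non-negative flow has a prescribed divergence. Then exactly one such flow allows every face to be reached from $f_0$ by crossing, from right to left, only edges without flow.*

*Proof.* Fix one flow $\phi_0$. The functions with the same divergence are $\phi=\phi_0+\eta(\text{right})-\eta(\text{left})$, where $\eta$ is a function on faces with $\eta(f_0)=0$. The dual map is strongly connected, so the directed distance from $f_0$ with lengths $\phi_0$ is finite. If $\phi\ge0$, then $\eta$ is at most this distance. Equality holds at a face exactly when it can be reached across edges with $\phi=0$. The distance itself is an admissible $\eta$. ∎

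### B. Series with non-negative coefficients

This is the two-variable form of the Pringsheim–Landau theorem.

**Lemma B.1.** *Let $F=\sum c_{m,k}t^ma^k$, with $c_{m,k}\ge0$ and $k\in\mathbb Z$. Let $\mathcal D$ be the interior of its set of convergence in $(0,\infty)^2$. A path that starts in $\mathcal D$, and along which $F$ continues analytically, stays in $\mathcal D$.*

*Proof.* In logarithmic coordinates, $F$ is the Laplace transform of a positive measure. Near a first exit point, its Taylor series at earlier points of the path have radius bounded below. Their even terms are non-negative, and summing these shows that the transform is finite on segments of fixed length in both coordinate directions. By convexity, the exit point lies in $\mathcal D$. ∎

### C. Large pointed disks

**Lemma C.1.** *Seen from its marked vertex, $D_j$ converges locally to the UIPT.*

*Proof.* Let $M_\ell=\oint X^\ell Y\,dX$ count triangulations with a general boundary of length $\ell$. Then $M_3$ counts rooted triangulations of the sphere. Let $\widehat F$ be the coefficient of $(t_c-t)^{3/2}$ in $F$, divided by the same coefficient in $M_3$.

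We have $M_\ell'=X_{\ell,0}$. At $\lambda_c$,
$$\partial_\lambda X_{\ell,0}=-\tfrac\ell2(X_{\ell-1,0}+X_{\ell-1,1}),$$
which equals $-\frac12$ for $\ell=3$. The proof of Lemma 10 gives $M_\ell^{[j]}=\sum_{m\ge1}mX_{\ell,m}X_{j,m}$. By (13),
$$\frac{M_\ell^{[j]}}{t_cX_{j,0}}\longrightarrow\frac{r_c}{t_c}\,\ell\,(X_{\ell-1,0}+X_{\ell-1,1})=6\,\widehat M_\ell .$$
Both sides obey the Leibniz rule and vanish on $t$. So the convergence extends to polynomials in $t^{\pm1}$ and the $M_\ell$. Decomposing a boundary at its pinch points shows that these polynomials include the generating functions of triangulations with a simple boundary.

Fix an edge-rooted triangulation with one simple hole, and let $F$ count its completions. The edge-rooted UIPT contains it with probability $\widehat F$. The expected number of its copies rooted at an edge leaving the origin is therefore $6\widehat F$. In $D_j$, with the frozen face in the hole, the corresponding number is $F^{[j]}/(t_cX_{j,0})$. Applying this to the possible hulls of a ball of given radius proves the lemma. ∎
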